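\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calT}{{\cal T}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}

\begin{document}
\title{The Optimal Price of Universal Decoding\\ Relative to a Class of Decoding Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
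We study random coding over an arbitrary unknown channel, where a single decoder must compete with the best member of a given class of metric decoders. Merhav, and later Elkayam and Feder, bounded the resulting ratio of error probabilities from above. We determine the smallest achievable ratio within an absolute constant factor, for every class, random coding distribution, rate and block length. This gives a necessary and sufficient condition for universal decoding, which can hold even when the earlier universal decoders fail. We then evaluate the ratio for additive metrics and constant composition codes. For the class of all such metrics over finite alphabets, its exact order is $n^{(d-1)/2}$, where $d=(|\calX|-1)(|\calY|-1)$; the earlier bounds have orders $n^d$ and $n^{(d+1)/2}$. Over a general output alphabet, a class of additive metrics admits universal decoding at all rates if and only if the level sets of its metric differences have finite Vapnik--Chervonenkis dimension.
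\end{abstract}

\section{Introduction}

A receiver that does not know the law of its channel cannot apply the maximum likelihood rule. It has to use one decoder for all the channels it may face, and one would like to know how much error probability this costs.

For many families of channels, there is no cost in the random coding exponent. For discrete memoryless channels, this was shown by Csisz\'ar and K\"orner \cite{CK} with the maximum mutual information decoder of Goppa \cite{Goppa}. Ziv \cite{Ziv} and Lapidoth and Ziv \cite{LZ} treated finite--state channels. Feder and Lapidoth \cite{FL} handled general families by merging decoders, and Feder and Merhav \cite{FM} introduced a minimax criterion for ratios of error probabilities. Parametric families with general output alphabets were also studied by Hayashi \cite{Hayashi}.

In \cite{Merhav}, Merhav dropped all assumptions on the channel and required the decoder to compete with a given class of decoding metrics instead. His main theorem bounds the loss by the factor $2K_n$, where $K_n$ counts the classes of input words that the metrics cannot tell apart. Sub--exponential growth of $K_n$ is thus sufficient for universality, and he asked whether it is necessary.

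Elkayam and Feder \cite{EF14} showed that it is not. Their decoder ranks each word by its smallest pairwise error probability over the class, and their bound replaces $K_n$ by a Kraft--type sum $\Lambda_n$. Recently, they extended this rule to arbitrary priors, established an asymptotic minimax property for it, and treated several Gaussian families \cite{EF26a,EF26b}. These results work by dominating pairwise error probabilities. To our knowledge, the best possible ratio of {\it average} error probabilities has not been determined, nor has it been settled which classes admit a universal decoder.

In this paper, we answer both questions.
\begin{enumerate}
\item For every class and every random coding distribution, we characterize the optimal ratio within a factor of 12 (Theorem 1). The converse covers all decoders, including randomized ones and those not based on a metric. The direct part uses a new metric. There are classes for which its ratio is at most 4, while the ratios of the decoders of \cite{Merhav,EF14,EF26a} are exponentially large (Example 1).
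\item For all additive metrics over finite alphabets with constant composition codes, which is the first example of \cite{Merhav}, the optimal ratio has exact order $n^{(d-1)/2}$, where $d=(|\calX|-1)(|\calY|-1)$ (Theorem 2). Here $K_n$ has order $n^d$ and $\Lambda_n$ has order $n^{(d+1)/2}$.
\item For the same codes and an arbitrary class of additive metrics over an arbitrary output alphabet, there is a dichotomy (Theorem 3). If a certain Vapnik--Chervonenkis (VC) dimension is finite, the logarithm of the optimal ratio is $O(n^{1/3}\log^{4/3}n)$, and the power $1/3$ cannot be lowered in general. Otherwise, it is linear in $n$ at low rates. No continuity, boundedness or parametric structure is assumed.
\end{enumerate}

Section 2 sets up the notation and the problem. Section 3 presents the main result, an example and the proof. Section 4 gives explicit forms of the bounds, which Section 5 applies to additive metrics.

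\section{Notation and Problem Formulation}

\subsection{Notation}

Bold letters denote $n$--vectors, capitalized when they are random, and $\bE$ denotes expectation. We write $\log$ for the base 2 logarithm, $\ln$ for the natural one, $[u]_+=\max\{0,u\}$ and $[n]=\{1,\ldots,n\}$. The relation $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from zero and infinity. For a function $F(\bx,\by)$, we abbreviate $Q\{\bx:F(\bx,\by)\le t\}$ by $Q[F(\cdot,\by)\le t]$.

\subsection{Problem Formulation}

The input alphabet $\calX$ is finite, and the output alphabet $\calY$ is any set. A channel $P(\by|\bx)$ is any assignment of a discrete distribution on $\calY^n$ to each $\bx$.\footnote{Discreteness only serves to avoid measurability questions. Our upper bounds are obtained by averaging pointwise inequalities, so they hold for general channels whenever the metrics involved are measurable.} Let $Q$ be a distribution on $\calX^n$. Input words always range over its support, and $Q_{\min}$ is its smallest positive value. The codebook $\calC=(\bX_1,\ldots,\bX_M)$ has $M\ge2$ words with marginal $Q$, any two or three of which are independent.\footnote{The 2012 preprint of \cite{Merhav} asks for pairwise independence, but uses it conditionally on the transmitted word, which is our assumption. Pairwise independence alone does not suffice there. In the field with $M=2^n$ elements, let $\bX_i=Ai+B$ with $A,B$ independent and uniform. Take a noiseless channel and the single metric that equals 2 if $\bx=\by$, 1 if $\bx=\by+1$, and 0 otherwise. Its error probability is $2^{-n}$ and $K_n=3$, but the universal metric of \cite{Merhav} always produces a tie.} The message is uniform.

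We are given a class of real metrics $\{m_\theta(\bx,\by),~\theta\in\Theta\}$. Let $\bar P_{e,\theta}(M)$ be the average error probability of the decoder that maximizes $m_\theta$, with ties counted as errors, as in \cite{Merhav}. A general decoder $\calD$ is any map, possibly randomized, from $(\calC,\by)$ to a message, and $\bar P_e(\calD,M)$ is its average error probability. The object of this paper is
\begin{equation}
\rho(M,M')\dfn\inf_{\calD}\ \sup_{P}\ \sup_{\theta\in\Theta}\ \frac{\bar P_e(\calD,M)}{\bar P_{e,\theta}(M')},
\end{equation}
where $P$ ranges over all channels. A {\it universal decoder exists at rate $R$} if $\log\rho(M,M)\le o(n)$ for $M=\lceil2^{nR}\rceil$. Allowing $M'>M$ covers the second criterion of \cite{Merhav}, in which the reference decoders work at a slightly higher rate. Throughout, $N=M-1$ and $N'=M'-1$.

Define the pairwise error probabilities and the clipped union bound by
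\begin{align}
p_\theta(\bx,\by)&\dfn Q\{\bx':~m_\theta(\bx',\by)\ge m_\theta(\bx,\by)\},\qquad
p_*(\bx,\by)\dfn\min_\theta p_\theta(\bx,\by),\\
\ell_\theta(\bx,\by)&\dfn\min\{1,N'p_\theta(\bx,\by)\}.
\end{align}
These take finitely many values, so their minima are attained. By considering the lowest scoring word in the set on the left, we see that
\begin{equation}\label{rank}
Q[p_\theta(\cdot,\by)\le t]\le t.
\end{equation}
Shulman's lemma \cite[Lemma A.2]{Shulman} states that pairwise independent events satisfy $\Pr\{\bigcup_i\calA_i\}\ge\frac12\min\{1,\sum_i\Pr(\calA_i)\}$. Together with the union bound, it gives
\begin{equation}\label{rcu}
\tfrac12\bE\,\ell_\theta(\bX,\bY)\le\bar P_{e,\theta}(M')\le\bE\,\ell_\theta(\bX,\bY),\qquad(\bX,\bY)\sim Q\times P.
\end{equation}

The earlier results read as follows. Given $\by$, call two words equivalent if every $m_\theta$ assigns them the same value, and let $K_n$ be the largest number of equivalence classes over all $\by$. The decoder of \cite{Merhav} selects the codeword whose class is least probable, and it shows that $\rho(M,M)\le2K_n$. The decoder of \cite{EF14,EF26a} minimizes $p_*$, and it shows that $\rho(M,M)\le2\Lambda_n$, where
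\begin{equation}
\Lambda_n\dfn\max_{\by}\sum_{\bx}\frac{Q(\bx)}{p_*(\bx,\by)}.
\end{equation}

\section{Main Result}

Define the {\it floor} of the metric $m_\theta$ by
\begin{equation}
\phi_\theta\dfn\sum_{\bx}Q(\bx)\min_{\by}\ell_\theta(\bx,\by).
\end{equation}
By (\ref{rcu}), this is within a factor of 2 of its error probability over the most favorable channel. A {\it slack} is a family $s=\{s_\theta\}$ of non--negative functions of $\bx$ such that $\bE s_\theta(\bX)\le\phi_\theta$ for all $\theta$. Our decoder $\calD_s$ selects a codeword that minimizes
\begin{equation}
F_s(\bx,\by)\dfn\inf_{\theta\in\Theta}\,[\ell_\theta(\bx,\by)+s_\theta(\bx)].
\end{equation}
Finally, for a positive function $F$, let
\begin{equation}
\gamma(F)\dfn\sup_{\by}\ \sup_{t>0}\ \frac{\min\{1,N\cdot Q[F(\cdot,\by)\le t]\}}{t},
\qquad\Gamma(M,M')\dfn\inf_s\gamma(F_s).
\end{equation}

\begin{theorem}
For every $n$, $Q$, class of metrics and $M,M'\ge2$,
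\begin{equation}
\tfrac13\,\Gamma(M,M')\le\rho(M,M')\le4\,\Gamma(M,M').
\end{equation}
Moreover, for every slack $s$ and every channel,
\begin{equation}\label{direct}
\bar P_e(\calD_s,M)\le4\gamma(F_s)\cdot\inf_{\theta\in\Theta}\bar P_{e,\theta}(M'),
\end{equation}
even if ties count as errors. In particular, a universal decoder exists at rate $R$ if and only if $\log\Gamma(M,M)\le o(n)$ for $M=\lceil2^{nR}\rceil$.
\end{theorem}

\noindent{\it Discussion.} The channel is arbitrary, but it does not choose the input. Therefore, a decoder may fall far behind $m_\theta$ on inputs that are rare compared with the floor of $m_\theta$. The slack records where this is permitted, and the exceptional inputs may differ from one metric to another. The theorem says that, up to a constant, this is the only freedom there is. Randomization, or joint processing of the whole codebook, cannot gain more than a factor of 12 over the metrics $F_s$.

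In Section 4, we remove the infimum over $s$ under symmetry assumptions. The following example shows that the slack cannot be dropped in general.

\medskip
\noindent{\it Example 1.} Let $\calX=\calY=\{0,1\}$, $n\ge3$ and $M'=M$, and let $Q$ be uniform. Call $\bx$ {\it far} from $\by$ if their Hamming distance satisfies $d_H(\bx,\by)\ge n/2$. For $\theta\in\{0,1\}^n$, let
\begin{equation}
m_\theta(\bx,\by)=\begin{cases}1&\text{if $\bx=\theta$ and $\bx$ is far from $\by$},\\-d_H(\bx,\by)&\text{otherwise.}\end{cases}
\end{equation}
Each far word forms its own equivalence class and has $p_*=2^{-n}$, so $K_n,\Lambda_n\ge2^{n-1}$. Consider the channel that flips the first bit. Every metric in the class has error probability at most $M(n+2)2^{-n}$. However, the transmitted word has $p_*\ge(n+1)2^{-n}$ and a class of size $n$. Both earlier decoders thus strictly prefer any far word to it, and they err with probability at least $1/2$.

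Now let $s_\theta(\bx)$ be the indicator of $\bx=\theta$. This is a slack, since $\phi_\theta\ge2^{-n}$. Let $p_H$ be the pairwise error probability of $-d_H$. For $\bx\ne\theta$ we have $p_\theta\ge p_H$, and so $F_s\ge\min\{1,Np_H\}$ everywhere. By (\ref{rank}), $\gamma(F_s)\le1$. Hence $\rho(M,M)\le4$ at every rate. $\Box$

\medskip
\noindent{\it Proof of Theorem 1.} Given that $\bx$ was sent and $\by$ received, the probability that another codeword has a value of $F_s$ no larger than that of $\bx$ is at most
\begin{equation}\label{point}
\min\{1,N\cdot Q[F_s(\cdot,\by)\le F_s(\bx,\by)]\}\le\gamma(F_s)F_s(\bx,\by)\le\gamma(F_s)[\ell_\theta(\bx,\by)+s_\theta(\bx)]
\end{equation}
for every $\theta$. Over any channel, $\bE s_\theta(\bX)\le\phi_\theta\le\bE\ell_\theta(\bX,\bY)$. Averaging (\ref{point}) and using (\ref{rcu}) gives (\ref{direct}), and hence $\rho\le4\Gamma$.

For the converse, fix a decoder $\calD$ and let
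\begin{equation}
\pi(\bx,\by)\dfn\frac1M\sum_{i=1}^M\Pr\{\calD(\calC,\by)\ne i\mid\bX_i=\bx\}.
\end{equation}
This function does not depend on the channel, and $\bar P_e(\calD,M)=\bE\pi(\bX,\bY)$ for every channel. We first show that for every $\by$ and every set $\calA$ of words,
\begin{equation}\label{crowd}
\sum_{\bx\in\calA}Q(\bx)\pi(\bx,\by)\ge\tfrac13Q(\calA)\min\{1,NQ(\calA)\}.
\end{equation}
Let $q=Q(\calA)>0$, and let $Z$ be the number of codewords in $\calA$. The decoder selects only one index, so the left side of (\ref{crowd}) is at least $\bE[Z-1]_+/M$. By the independence assumption,
\[
\bE\{Z(Z-1)\}=MNq^2,\qquad\bE\{Z^2(Z-1)\}=MNq^2[2+(N-1)q].
\]
The Cauchy--Schwarz inequality now gives
\[
\bE[Z-1]_+\ge\frac{(\bE\{Z(Z-1)\})^2}{\bE\{Z^2(Z-1)\}}\ge Mq\cdot\frac{Nq}{2+Nq}\ge\frac{Mq}{3}\min\{1,Nq\},
\]
which proves (\ref{crowd}).

Next, suppose that $\bar P_e(\calD,M)\le c\,\bar P_{e,\theta}(M')$ for all channels and all $\theta$. We extract a slack from $\calD$. Define
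\begin{equation}\label{delta}
\delta_\theta(\bx)\dfn\sup_{\by}\,[\pi(\bx,\by)/c-\ell_\theta(\bx,\by)].
\end{equation}
Consider deterministic channels that map each $\bx$ to an output that comes arbitrarily close to this supremum. Our supposition and the upper bound in (\ref{rcu}) show that $\bE\delta_\theta(\bX)\le0$. Also, $\pi\ge0$ implies $\delta_\theta(\bx)\ge-\min_{\by}\ell_\theta(\bx,\by)$. Therefore,
\begin{equation}\label{budget}
\bE[\delta_\theta(\bX)]_+\le\bE[-\delta_\theta(\bX)]_+\le\phi_\theta.
\end{equation}
Thus $s_\theta=[\delta_\theta]_+$ is a slack, and $\pi\le cF_s$ by (\ref{delta}). Applying (\ref{crowd}) to $\calA=\{\bx:F_s(\bx,\by)\le t\}$, we get $\min\{1,NQ(\calA)\}\le3ct$. As $\by$ and $t$ are arbitrary, $\Gamma\le\gamma(F_s)\le3c$. Taking the infimum over $\calD$ and $c$ finishes the proof. $\Box$

\section{Explicit Forms of the Bounds}

Without slack, the relevant quantity is
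\begin{equation}
\kappa_n\dfn\max_{\by}\ \sup_{t>0}\ \frac{Q[p_*(\cdot,\by)\le t]}{t}\ \ge1.
\end{equation}
It already sharpens the bounds of \cite{Merhav} and \cite{EF14}.

\begin{proposition}
Over every channel, the decoder $\calD_*$ that minimizes $p_*$ satisfies
\begin{equation}\label{kup}
\bar P_e(\calD_*,M)\le2\max\{1,\kappa_nN/N'\}\cdot\inf_\theta\bar P_{e,\theta}(M').
\end{equation}
Furthermore,
\begin{equation}\label{compare}
\frac{\Lambda_n}{1+\ln(1/Q_{\min})}\le\kappa_n\le\min\{K_n,\Lambda_n,|\Theta|\}.
\end{equation}
\end{proposition}

\noindent{\it Proof.} The pairwise error probability of $\calD_*$ is $Q[p_*(\cdot,\by)\le p_*(\bx,\by)]\le\kappa_np_\theta(\bx,\by)$, so (\ref{kup}) follows from the union bound and (\ref{rcu}). The set $\{p_*\le t\}$ is a union of equivalence classes, each of probability at most $t$. It is also the union over $\theta$ of the sets in (\ref{rank}). This gives $\kappa_n\le\min\{K_n,|\Theta|\}$, and $\kappa_n\le\Lambda_n$ is Markov's inequality. Finally, $p_*\ge Q_{\min}$, so integration of the tail of $1/p_*$ gives $\Lambda_n\le1+\int_1^{1/Q_{\min}}\kappa_n\,du/u$. $\Box$

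\medskip
Under symmetry, the converse becomes explicit as well.

\begin{proposition}
Suppose that a finite group acts on the input words and on $\calY^n$, with $Q(g\bx)=Q(\bx)$ and $m_\theta(g\bx,g\by)=m_\theta(\bx,\by)$ for all group elements $g$ and all $\theta$. Let $\calO(\bx)$ be the orbit of $\bx$, let $J$ be the number of these orbits, and let $F^\circ(\bx,\by)=\inf_\theta[\ell_\theta(\bx,\by)+\phi_\theta/Q(\calO(\bx))]$. Then
\begin{equation}\label{orbits}
\tfrac13\gamma(F^\circ)\le\rho(M,M')\le2(J+1)\gamma(F^\circ).
\end{equation}
If $J=1$, then for every $\by$ and $t>0$,
\begin{equation}\label{klow}
\rho(M,M')\ge\frac{\min\{1,N\cdot Q[p_*(\cdot,\by)\le t]\}}{3N't}.
\end{equation}
In that case, $\rho(M,M')\ge\kappa_n/(3N')$ and $\kappa_n/3\le\sup_M\rho(M,M)\le2\kappa_n$.
\end{proposition}

\noindent{\it Proof.} The term $\phi_\theta/Q(\calO(\bX))$ has mean $J\phi_\theta$, so the upper bound follows as in (\ref{point}). For the lower bounds, take $\pi$, $c$ and $\delta_\theta$ from the proof of Theorem 1. Let $\bar\pi(\bx,\by)$ and $\bar\delta_\theta(\bx)$ be the averages of $\pi(g\bx,g\by)$ and $\delta_\theta(g\bx)$ over the group. By invariance, $\bar\pi$ satisfies (\ref{crowd}) and $\bar\pi\le c(\ell_\theta+\bar\delta_\theta)$. Now, $\bar\delta_\theta(\bx)$ is the conditional mean of $\delta_\theta$ on $\calO(\bx)$. By (\ref{budget}), it is at most $\phi_\theta/Q(\calO(\bx))$, so $\bar\pi\le cF^\circ$, and $\gamma(F^\circ)\le3c$ follows as before. If $J=1$, then $\bar\delta_\theta=\bE\delta_\theta\le0$. Hence $\bar\pi\le cN'p_*$, and (\ref{crowd}) gives (\ref{klow}). The last assertions follow from $N\ge1$, from the choice $M=M'=2$, and from (\ref{kup}). $\Box$

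\medskip
For exchangeable $Q$ and permutation invariant metrics, the orbits are the type classes, so (\ref{orbits}) determines $\rho$ within a polynomial factor. Constant composition codes have $J=1$.

\section{Additive Decoding Metrics}

In this section, $r=|\calX|\ge2$, and $Q$ is uniform on the type class $\calT$ in which each letter $a$ appears $n_a\ge1$ times. The metrics are
\begin{equation}
m_\theta(\bx,\by)=\sum_{i=1}^n\theta(x_i,y_i),
\end{equation}
where $\Theta$ is a set of real functions on $\calX\times\calY$. Proposition 2 applies with $J=1$.

\subsection{Finite Output Alphabets}

\begin{theorem}
Let $2\le|\calY|<\infty$, let $d=(|\calX|-1)(|\calY|-1)$, and let $\Theta$ consist of all real functions on $\calX\times\calY$.
\begin{enumerate}
\item[(a)] We have $\kappa_n\le Cn^{(d-1)/2}$, where $C$ depends only on the alphabet sizes.
\item[(b)] Suppose that $n_a/n\to P_X(a)>0$ for all $a$, and that $0<R<\max_{P_{Y|X}}I(X;Y)$. Then there is $c>0$ such that for all large $n$, all $2\le M\le2^{nR}$ and all $M'\ge2$,
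\[
\rho(M,M')\ge c\,n^{(d-1)/2}N/N'.
\]
\end{enumerate}
Consequently, $\rho(M,M)\asymp n^{(d-1)/2}$ in the range of part (b).
\end{theorem}

In terms of rates, a bounded ratio is achievable if and only if the rate of the reference decoders is higher by at least $\frac{d-1}{2}\cdot\frac{\log n}{n}-O(1/n)$. In the binary case, universality costs only a constant factor. A related dependence on dimension appears in universal compression without the prefix condition \cite{KS}.

Geometrically, $p_*$ is the halfspace depth of a joint type, and $\{p_*\le t\}$ is a discrete version of the ``wet part'' of \cite{BL}. The proof uses the fact that a halfspace through $k$ contains one of the points $k\pm v$. This reflection was used for Gaussian channels in \cite{EF26b}.

\medskip
\noindent{\it Proof of Theorem 2.} Fix $\by$. The joint counts of $(\bx,\by)$ form a {\it table} $k=(k_f)$ of non--negative integers, indexed by the cells $f\in\calX\times\calY$, with fixed row and column sums. Its probability $h(k)$ under $Q$ is proportional to $1/\prod_fk_f!$, and $p_\theta(k)=h\{k':\theta\cdot k'\ge\theta\cdot k\}$.

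View the cells as the edges of a complete bipartite graph. A spanning tree $\tau$ omits $d$ edges. Each omitted edge $f$ closes a cycle; let $z_f$ be the array that alternates between $+1$ and $-1$ along this cycle, with $+1$ at $f$, and vanishes elsewhere. Every array $v$ with zero row and column sums equals $\sum_{f\notin\tau}v_fz_f$.

Given a table $k$, put $g_f=\ln\max\{k_f,1\}$. If $k+v$ is a table and $v$ vanishes wherever $k$ does, then
\begin{equation}\label{ratio}
\frac{h(k+v)}{h(k)}=e^{-g\cdot v-\sum_f\psi_f},\qquad
\psi_f=\begin{cases}\sum_{i=1}^{v_f}\ln(1+i/k_f),&v_f\ge0,\\[2pt]-\sum_{i=0}^{|v_f|-1}\ln(1-i/k_f),&v_f<0.\end{cases}
\end{equation}
The term with index $i$ contributes at least $i/n$. Also, $\psi_f\le v_f^2/k_f$ when $0<|v_f|\le k_f/2$. Hence
\begin{equation}\label{psi}
\psi_f\ge\left[\frac{v_f^2}{2n}-\frac12\right]_+,\qquad\text{and}\qquad\psi_f\le\frac14\quad\text{if }|v_f|\le\tfrac12\sqrt{k_f}.
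\end{equation}

{\it Part (a).} Fix $t$. For each table $k$ with $p_*(k)\le t$, choose a metric $\theta_k$ with $p_{\theta_k}(k)\le t$, a spanning tree $\tau$ of maximum weight with respect to $(k_f)$, and signs $\sigma_f\in\{\pm1\}$ such that $\sigma_f(\theta_k\cdot z_f)\ge0$ for $f\notin\tau$. There are boundedly many pairs $(\tau,\sigma)$. It therefore suffices to prove $h(\calE)\le Cn^{(d-1)/2}t$ for the set $\calE$ of tables that share one pair. Partition $\calE$ into {\it boxes} according to the index
\[
\beta(k)=\big(\lfloor12d\sqrt{k_f}\rfloor\big)_{f\notin\tau}\in\{0,\ldots,\lfloor12d\sqrt n\rfloor\}^d.
\]

We first show that each box $\calB$ has probability $O(t)$. Let $k$ be its most probable member, and let $k'\in\calB$. For $f\notin\tau$, we have $|\sqrt{k'_f}-\sqrt{k_f}|<1/(12d)$. As the entries are integers, this implies $|k'_f-k_f|\le\sqrt{k_f}/(4d)$. Since $\tau$ has maximum weight, each omitted edge has the smallest weight on its cycle. It follows that $|k'_f-k_f|\le\sqrt{k_f}/4$ for {\it all} cells. Thus, if $v$ is the difference of any two members of $\calB$, then $|v_f|\le\sqrt{k_f}/2$ for all $f$, the array $k+v$ is a table, and by (\ref{ratio}) and (\ref{psi}),
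\begin{equation}\label{loglin}
c_0e^{-g\cdot v}\le h(k+v)/h(k)\le e^{-g\cdot v},\qquad c_0=e^{-|\calX||\calY|/4}.
\end{equation}
For $j\ge0$, let $\calB_j=\{k'\in\calB:e^{-j-1}<h(k')/h(k)\le e^{-j}\}$. Let $k',k''\in\calB_j$ and $v=k'-k''$. Applying (\ref{loglin}) to $k'-k$ and $k''-k$ gives $|g\cdot v|\le1+\ln(1/c_0)$. Applying it to $\pm v$ then gives $h(k\pm v)\ge c_1h(k)$, where $c_1=c_0^2/e$. At least one of the tables $k\pm v$ is counted in $p_{\theta_k}(k)$. If we fix $k''$ and vary $k'$, each table arises at most twice in this way. So $t\ge c_1h(k)|\calB_j|/2$ for every $j$, and
\begin{equation}\label{box}
h(\calB)\le\sum_{j\ge0}e^{-j}h(k)|\calB_j|\le4t/c_1.
\end{equation}

The indices of the boxes are covered by $O(n^{(d-1)/2})$ diagonal lines $\{\beta+j\sigma:j\in\mathbb Z\}$. On one such line, take the nonempty box with the least $j$, and a table $k$ in it. Any table $k'$ in a later box of this line has $\sigma_f(k'_f-k_f)>0$ for all $f\notin\tau$, and hence $\theta_k\cdot k'\ge\theta_k\cdot k$. All the later boxes together thus have probability at most $p_{\theta_k}(k)\le t$. By (\ref{box}), each line contributes at most $(1+4/c_1)t$, which proves (a).

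{\it Part (b).} Here $c$ and $C$ denote positive constants independent of $n$, which may change from line to line. Choose a strictly positive $P_{XY}$ with marginal $P_X$ and $I(X;Y)>R$, and let the type of $\by$ tend to $P_Y$. Fix any spanning tree $\tau$. Since $P_{XY}$ is not a product distribution, there is $f_0\notin\tau$ with $z_{f_0}\cdot\ln P_{XY}\ne0$. Let $\calK$ be the set of tables with $\|k/n-P_{XY}\|_\infty\le\epsilon$. For a small fixed $\epsilon>0$ and all large $n$, we have $|\calK|\ge cn^d$. Moreover, by continuity and the method of types, every $k\in\calK$ has positive entries and satisfies
\[
|g\cdot z_{f_0}|\ge\epsilon,\qquad r^{-n}\le h(k)\le2^{-n(R+\epsilon)}.
\]
For such a table, use the metric $\theta=g$. By (\ref{ratio}) and (\ref{psi}),
\begin{equation}\label{depth}
p_*(k)\le Ch(k)\sum_{v:\,g\cdot v\ge0}e^{-g\cdot v}\prod_{f\notin\tau,\,f\ne f_0}e^{-v_f^2/(2n)}\le Cn^{(d-1)/2}h(k),
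\end{equation}
where $v$ is parametrized by $(v_f)_{f\notin\tau}\in\mathbb Z^d$. Indeed, the sum over $v_{f_0}$ is at most $1/(1-e^{-\epsilon})$, and each of the other $d-1$ sums is $O(\sqrt n)$.

The values of $h$ fall into $O(n)$ dyadic intervals. So there is $\eta\le2^{-n(R+\epsilon)}$ such that at least $cn^{d-1}$ tables of $\calK$ have $\eta\le h(k)<2\eta$. By (\ref{depth}), $Q[p_*(\cdot,\by)\le t]\ge cn^{d-1}\eta$ for $t=2Cn^{(d-1)/2}\eta$. Since $N\cdot cn^{d-1}\eta\le1$ for large $n$, inequality (\ref{klow}) proves (b). The last assertion follows from (\ref{kup}). $\Box$

\medskip
In the setting of part (b), $K_n$ is the largest number of tables, so $K_n\asymp n^d$. Summing $h(k)/p_*(k)$ over $\calK$ and using (\ref{depth}) gives $\Lambda_n\ge cn^{(d+1)/2}$, and (\ref{compare}) gives the matching upper bound. These are the orders quoted in the Introduction.

\subsection{General Output Alphabets}

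When $\calY$ is infinite, $K_n$ can be exponential even for the single metric $\theta(x,y)=xy$. The criterion turns out to be combinatorial. A family of sets {\it shatters} a finite set if it cuts out all of its subsets, and its VC dimension is the supremum of the sizes of the shattered sets. Let $V\ge1$ be the maximum, over pairs of letters $a\ne b$, of the VC dimension of the family
\begin{equation}\label{level}
\big\{\{y\in\calY:~\theta(a,y)-\theta(b,y)>t\}:~\theta\in\Theta,~t\in\mathbb R\big\}.
\end{equation}
In the terminology of \cite{Dudley}, $V<\infty$ means that the metric differences form VC major classes.

\begin{theorem}
Let $\calY$ and $\Theta$ be arbitrary.
\begin{enumerate}
\item[(a)] If $V\le n$, then $\ln\kappa_n\le CV^{2/3}n^{1/3}(\ln n)^{4/3}$, where $C$ depends only on $r$.
\item[(b)] If $V=\infty$ and $n_a\ge\alpha n$ for all $a$, then for all $M,M'\ge2$,
\[
\rho(M,M')\ge\frac{2^{\alpha n}}{6M'(1+n\ln r)}.
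\]
\item[(c)] For each finite $V$, there is a class with binary input and dimension $V$ such that, for infinitely many $n$ and suitable compositions, $\log\kappa_n\ge\frac14V^{2/3}n^{1/3}-2\log(n+1)$.
\end{enumerate}
In particular, let all $n_a\ge\alpha n$ for a fixed $\alpha>0$. If $V<\infty$, a universal decoder exists at every rate. If $V=\infty$, none exists at any rate $0<R<\alpha$.
\end{theorem}

\noindent{\it Example 2.} If $\Theta$ lies in a vector space of dimension $k$, then $V\le k+1$ \cite{Dudley}, however irregular the functions are. Next, let $\calX=\{0,1\}$, $\calY=[0,1]$ and $\theta(x,y)=xf(y)$, so that $f$ plays the role of a log--likelihood ratio. The class of all non--decreasing $f$ has $V=1$, and it admits a universal decoder. The class of all $f$ with $|f|\le1$ and Lipschitz constant at most 1 has $V=\infty$. It admits none at low rates, although it is compact in the uniform norm. $\Box$

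\medskip
The proof reduces decoding to probability assignment. For $\theta\in\Theta$, $\lambda\ge0$ and $u\in\mathbb R^{\calX}$, consider the product distribution
\begin{equation}\label{tilt}
q(\bx)=\prod_{i=1}^nq_i(x_i),\qquad q_i(a)=\frac{e^{w_i(a)}}{\sum_be^{w_i(b)}},\qquad w_i(a)=\lambda\theta(a,y_i)+u(a).
\end{equation}
Let $L(\bx,\by)$ be the supremum of $q(\bx)$ over $(\theta,\lambda,u)$.

\begin{lemma}
For all $\bx\in\calT$ and $\by\in\calY^n$,
\begin{equation}
L(\bx,\by)\le\frac{Q(\bx)}{p_*(\bx,\by)}\le n^{12r}L(\bx,\by).
\end{equation}
\end{lemma}

The second inequality reverses the Chernoff bound with a loss that does not depend on the values of the metric. Its proof adapts the canonical paths of Jerrum and Sinclair \cite{JS}, and combines matrix scaling with a permanent bound, as in \cite{LSW}.

\medskip
\noindent{\it Proof of Lemma 1.} Fix $\theta$, and let $\calA=\{\bz\in\calT:m_\theta(\bz,\by)\ge m_\theta(\bx,\by)\}$, so that $Q(\bx)/p_\theta(\bx,\by)=1/|\calA|$. The sum $\sum_iu(z_i)$ is constant on $\calT$. Hence $q(\bz)\ge q(\bx)$ on $\calA$, and $q(\bx)\le1/|\calA|$. This proves the first inequality.

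For the second, let $G(\bz)$ be the distribution on $\calT$ proportional to $e^{\lambda m_\theta(\bz,\by)}$. We claim that for some $\lambda\ge0$,
\begin{equation}\label{gibbs}
1/|\calA|\le4n^{8r+1}G(\bx).
\end{equation}
If $Q(\calA)\ge1/2$, take $\lambda=0$. Otherwise, since $G(\calA)\to1$ as $\lambda\to\infty$, we can choose $\lambda$ with $G(\calA)=1/2$. Let $\partial\calA$ be the set of words of $\calT\setminus\calA$ within Hamming distance $2r$ of $\calA$. It has at most $(nr)^{2r}|\calA|\le n^{4r}|\calA|$ elements, each of probability at most $G(\bx)$. So (\ref{gibbs}) will follow from
\begin{equation}\label{expand}
G(\calA)\,G(\calT\setminus\calA)\le n^{4r+1}G(\partial\calA).
\end{equation}

To prove (\ref{expand}), fix a word of $\calT$, viewed as a map $\chi:[n]\to\calX$. Give each permutation $\sigma$ of $[n]$ the probability $\mu(\sigma)=G(\chi\circ\sigma)/\prod_an_a!$, so that $\chi\circ\sigma$ has law $G$. Consider a pair of permutations with $\chi\circ\sigma\in\calA$ and $\chi\circ\tau\notin\calA$. Regard each position $i$ as an arc from $\sigma(i)$ to $\tau(i)$. These arcs form disjoint directed cycles on $[n]$. Order the cycles by their least positions, and traverse each one starting from its least position. Let $E_j$ be the set of the first $j$ positions traversed.

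Under $\chi$, the arcs of $E_j$ become closed walks on $\calX$ and at most one further walk. Erase closed subwalks from the latter until a path with at most $r-1$ arcs remains. Let $D_j$ be $E_j$ without the arcs of this path, so that $D_0=\emptyset$ and $D_n=[n]$. Within $D_j$, each letter is a head as often as it is a tail. Therefore, the word $\bz_j$ that equals $\chi\circ\tau$ on $D_j$ and $\chi\circ\sigma$ elsewhere lies in $\calT$. So does the word $\bar{\bz}_j$ given by the opposite choices. By additivity of the metric,
\begin{equation}\label{swap}
G(\bz_j)G(\bar{\bz}_j)=G(\chi\circ\sigma)G(\chi\circ\tau).
\end{equation}
Consecutive words $\bz_j$ differ in fewer than $2r$ positions, $\bz_0\in\calA$ and $\bz_n\notin\calA$. So the first $j$ with $\bz_j\notin\calA$ has $\bz_j\in\partial\calA$. Fix this $j$.

Let $f$ be the map that equals $\tau$ on $E_j$ and $\sigma$ elsewhere, and let $\bar f$ be given by the opposite choices. Each is injective after the removal of at most one position. Thus, outside at most $r$ positions, $f$ is injective and $\chi\circ f=\bz_j$. Since $\bz_j\in\calT$, this partial injection extends to a permutation $\sigma'$ with $\chi\circ\sigma'=\bz_j$. In the same way, $\bar f$ yields $\tau'$ with $\chi\circ\tau'=\bar{\bz}_j$. By (\ref{swap}), $\mu(\sigma')\mu(\tau')=\mu(\sigma)\mu(\tau)$.

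Given $(\sigma',\tau')$, there are at most $n^{2r}\cdot n^{2r}\cdot n$ possibilities for $(f,\bar f,j)$, and this triple determines $(\sigma,\tau)$. Indeed, the unordered pairs $\{f(i),\bar f(i)\}$ determine the cycles and their order. Then $j$ determines which cycles lie in $E_j$ and which one, if any, is partly traversed. The least position $i$ of that cycle is an arc from $\bar f(i)$ to $f(i)$, which fixes its orientation. Hence $E_j$ is known, and so are $\sigma$ and $\tau$. The map $(\sigma,\tau)\mapsto(\sigma',\tau')$ is therefore at most $n^{4r+1}$--to--one. Summing $\mu(\sigma)\mu(\tau)$ over all the pairs considered gives (\ref{expand}), and with it (\ref{gibbs}).

It remains to pass from $G$ to a product distribution. For the same $\lambda$, choose $u$ to minimize $\sum_i\ln\sum_ae^{w_i(a)}-\sum_an_au(a)$. A minimizer exists, since this function is unchanged when a constant is added to $u$, and it tends to infinity with $\max u-\min u$. At the minimizer, $\sum_iq_i(a)=n_a$ for all $a$. So the $n\times n$ matrix with entries $q_i(\chi(j))/n_{\chi(j)}$ is doubly stochastic. Its permanent is $q(\calT)\prod_an_a!/n_a^{n_a}$. By the Egorychev--Falikman theorem \cite{Ego,Fal}, the permanent of a doubly stochastic matrix is at least $n!/n^n$. Hence
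\[
q(\calT)\ge|\calT|\prod_a(n_a/n)^{n_a}\ge(n+1)^{-r},
\]
by the standard lower bound on the size of a type class. Thus $G(\bx)=q(\bx)/q(\calT)\le(n+1)^rL(\bx,\by)$. Since $4n^{8r+1}(n+1)^r\le n^{12r}$ for $n\ge r\ge2$, the lemma follows from (\ref{gibbs}). $\Box$

\medskip
By Lemma 1 and (\ref{compare}), $\kappa_n$ agrees, within polynomial factors, with a Shtarkov sum \cite{Shtarkov} of the family (\ref{tilt}):
\begin{equation}\label{shtarkov}
\frac{S_n}{1+n\ln r}\le\kappa_n\le n^{12r}S_n,\qquad S_n\dfn\sup_{\by}\sum_{\bx\in\calT}L(\bx,\by).
\end{equation}
In parts (a) and (c) below, the second order discretization and the staircase construction follow ideas from online isotonic regression \cite{KKM}, where the power $n^{1/3}$ also arises.

\medskip
\noindent{\it Proof of Theorem 3. Part (a).} Fix $\by$ and $\epsilon>0$. For an array $v=(v_i(a))$, let $q_v$ be the product distribution whose $i$th factor is proportional to $e^{v_i(a)}$. Given $q$ as in (\ref{tilt}), define
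\[
v_i(a)=\max\{w_i(a)-\max_bw_i(b),\,-\ln n\}.
\]
Before clipping at $-\ln n$, each normalizing sum is at least 1, and clipping adds at most $r/n$ to it. Hence $q_v(\bx)\ge e^{-r}q(\bx)$ for all $\bx$.

Let $\xi$ be uniform on $[0,1)$, and round all entries with this common offset: $\tilde v_i(a)=\epsilon\lfloor v_i(a)/\epsilon+\xi\rfloor$. Then $\bE\tilde v=v$, and no entry moves by more than $\epsilon$. The second derivative of $\ln\sum_be^{v_i(b)}$ in the direction $\tilde v_i-v_i$ is, at any point, a variance of a variable bounded by $\epsilon$ in absolute value. By Taylor's formula, $\bE\ln q_{\tilde v}(\bx)\ge\ln q_v(\bx)-n\epsilon^2/2$. So for each $q$ and $\bx$, there is an offset with
\begin{equation}\label{round}
q(\bx)\le e^{r+n\epsilon^2/2}q_{\tilde v}(\bx).
\end{equation}

We now count the arrays $\tilde v$ that arise from all $(\theta,\lambda,u,\xi)$. Let $H=\lceil(\ln n)/\epsilon\rceil$. The entries lie in $\{-H\epsilon,\ldots,-\epsilon,0\}$, so $\tilde v$ is determined by the sets $\{i:v_i(a)\ge-(j+\xi)\epsilon\}$ for $a\in\calX$ and $0\le j<H$. Each of these is either $[n]$ or
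\[
\bigcap_{b\ne a}\{i:~w_i(a)-w_i(b)\ge-(j+\xi)\epsilon\}.
\]
Every set in this intersection, and $[n]$ itself, has the form $\{i:y_i\in B\}$ for a member $B$ of (\ref{level}). By Sauer's lemma \cite{Sauer}, there are at most $(n+1)^V$ sets of this form for each pair $(a,b)$. So there are at most $(n+1)^{Vr^2H}$ arrays. Each $q_{\tilde v}$ has total mass 1, and therefore (\ref{round}) gives
\[
\ln S_n\le r+n\epsilon^2/2+Vr^2H\ln(n+1).
\]
Choosing $\epsilon=(V(\ln n)^2/n)^{1/3}$ and using (\ref{shtarkov}) proves (a).

{\it Part (b).} For some pair $(a,b)$, the family (\ref{level}) shatters $n$ points $y_1,\ldots,y_n$. Let $\by$ list them. For each $B\subseteq[n]$, choose $\theta_B$ such that $\theta_B(a,y_i)-\theta_B(b,y_i)$ is strictly larger at every $i\in B$ than at every $i\notin B$. Let $\calA_B$ be the set of maximizers of $m_{\theta_B}(\cdot,\by)$ in $\calT$. Then $p_*(\bx,\by)\le Q(\calA_B)$ for $\bx\in\calA_B$.

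A word in $\calA_B$ cannot have both an $a$ outside $B$ and a $b$ inside $B$, because exchanging them would increase the metric. Thus, if $B$ is uniformly random, every fixed $\bx$ has $\Pr\{\bx\in\calA_B\}\le2^{-n_a}+2^{-n_b}\le2^{1-\alpha n}$. It follows that
\[
1=\bE\sum_{\bx\in\calA_B}\frac{Q(\bx)}{Q(\calA_B)}\le\sum_{\bx}\frac{Q(\bx)}{p_*(\bx,\by)}\Pr\{\bx\in\calA_B\}\le2^{1-\alpha n}\Lambda_n.
\]
Now (b) follows from (\ref{compare}) and the bound $\rho(M,M')\ge\kappa_n/(3N')$ of Proposition 2.

{\it Part (c).} Let $\calY$ consist of $V$ disjoint copies of the real line. Let $\Theta$ consist of the functions $xf(y)$ with $f$ non--decreasing on each copy. A set is shattered exactly when it has at most one point on each copy, so the dimension is $V$. For a positive integer $k$, let $l=64k^2$ and $n=Vkl$. Let $\by$ contain $k$ increasing points from each copy, each repeated $l$ times. This divides $[n]$ into $Vk$ blocks.

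Consider the binary words for which, on every copy and for every $j\in[k]$, the number of ones in the $j$th block lies in $[16k^2+32k(j-1),\,16k^2+32kj)$. The block frequencies of such a word lie in $[1/4,3/4)$ and increase with $j$. So the product distribution with these frequencies has the form (\ref{tilt}). A binomial variable with $l$ trials and an integer mean equals its mean with probability at least $1/\sqrt{2l}$ \cite[Lemma 17.5.1]{CT}. Summing over the $(32k)^{Vk}$ choices of the counts, we find that the sum of $L(\bx,\by)$ over these words is at least $(32k/\sqrt{2l})^{Vk}\ge2^{Vk}$. Some type class carries at least a fraction $1/(n+1)$ of this sum. For that composition, (\ref{shtarkov}) gives $\kappa_n\ge2^{Vk}/(n+1)^2$. Since $Vk=\frac14V^{2/3}n^{1/3}$, this proves (c).

The final assertions of the theorem follow from (a), (b) and (\ref{kup}). $\Box$

\medskip
Two quantitative gaps remain: the factor 12 between the bounds of Theorem 1, and the factor of order $(\log n)^{4/3}$ between parts (a) and (c) of Theorem 3. Neither affects the criteria for the existence of a universal decoder.

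\end{document}
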